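# A Short Proof of the De Finetti Theorem for the Unitary Dual Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baraquin, Cébron, Franz, Maassen and Weber characterized the finite sequences that are invariant under the unitary dual group by a pattern of free cumulants. We give a short proof of their theorem. Firstly, we read off both directions from a single identity. It uses only the first and second moments of the Haar trace, so the theorem extends to every unitary matrix having these moments. Secondly, we derive their infinite de Finetti theorem for $W^*$-probability spaces from a Wick formula, without martingale convergence or modular theory.

## 1 Introduction

A de Finetti theorem describes the distributions that a given symmetry leaves unchanged. This note concerns the symmetry $x\mapsto ux$, where $x$ is a column of noncommutative random variables and $u$ is a unitary matrix whose entries are free from $x$. The corresponding symmetry object is the unitary dual group $U_n^{\rm nc}$ [4, 15].

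### 1.1 Overview of earlier work

Free de Finetti theorems go back to Köstler and Speicher [8], Curran [6], and Banica, Curran and Speicher [2], who considered actions of quantum groups. Baraquin, Cébron, Franz, Maassen and Weber [1] treated $U_n^{\rm nc}$ and found an exact theorem for finite sequences. For $n=1$ it is the characterization of $R$-diagonal elements by invariance under a free Haar unitary [9, 12, 14]. Later results of Wang [16] and Liu [10] concern quantum groups. To our knowledge, the only proof of the finite theorem so far is the one in [1].

### 1.2 The role of cumulants in the proofs

The two directions of the finite theorem are proved in [1] by separate computations. The table compares the tools involved.

| Tool | In [1] | Here |
|---|---|---|
| Information on the Haar trace | all its free cumulants [5] | moments of order 1 and 2 |
| Cumulants with products as arguments [9] | used | not used |
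| Product theorem for $R$-diagonal families | used | not used |
| Operator-valued cumulants of free algebras [13] | used | replaced by Lemma 3.1 |

The idea is to look at the first order $m$ at which the cumulant pattern might fail. In a moment of order $m$, all terms built from shorter cumulants are already invariant. On the one remaining term, the symmetry acts as the projection onto the pattern. Invariance therefore forces the pattern at order $m$ as well.

### 1.3 Origin of the ingredients

Lemma 3.1 is a recursive form of a textbook formula [11, Chapter 2, Theorem 19], and we include its proof. The expression $T^e\kappa^e$ in Section 4 is the operator-valued cumulant of [13, Theorem 3.6], and the calculation in Lemma 4.2(b) occurs in [1]. The new step is to obtain the converse from the same expression, by induction.

For $n=1$, centered unitaries already replace Haar unitaries in some arguments of [12]; see also [3, Theorem 3.1]. In Section 5, the $L^2$-convergence of empirical means is the classical argument for exchangeable sequences [7]. Grouping cumulants by pairings is also done in [16].

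## 2 Main results

The results of [1] that we reprove answer the following question.

> *Which joint distributions are unchanged by a unitary matrix with entries free from the variables?*

### 2.1 The finite de Finetti theorem

**Theorem** (finite de Finetti theorem, [1, Theorem 4.2]; see Theorem 4.1). *For random variables $x_1,\dots,x_n$ in a noncommutative probability space $(A,\varphi)$, the following are equivalent:*

1. *The only joint free $*$-cumulants that may be nonzero are*
$$\kappa_{2r}(x_{i_1}^*,x_{i_1},\dots,x_{i_r}^*,x_{i_r})=\lambda_r,\qquad \kappa_{2r}(x_{i_1},x_{i_2}^*,x_{i_2},\dots,x_{i_r}^*,x_{i_r},x_{i_1}^*)=\lambda_r',$$
*where $\lambda_r$ and $\lambda'_r$ do not depend on the indices. In particular, each $x_i$ is $R$-diagonal.*
2. *The tuple is invariant under the dual group action: $E\circ\alpha_n=\varphi_x(\cdot)1$.*
3. *We have $(h_n*\varphi_x)\circ\alpha_n=\varphi_x$.*

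The notation is explained in Section 3. The state $\varphi$ need not be tracial or faithful.

### 2.2 The infinite de Finetti theorem

Theorem 5.2 below is [1, Theorem 5.7]. It says that an infinite sequence in a $W^*$-probability space is invariant exactly when it is a free circular family, with specified variances, over the algebra generated by $v=\lim\frac1N\sum_{j\le N}x_j^*x_j$. The proof of the finite theorem ends with Section 4 and does not depend on this part.

## 3 Preliminaries

### 3.1 Cumulants and free products

Write $[m]=\{1,\dots,m\}$. A noncommutative probability space is a unital $*$-algebra with a state. In this subsection, arbitrary unital algebras with unital linear functionals are allowed. Free cumulants are defined by the moment-cumulant formula
$$\varphi(a_1\cdots a_m)=\sum_{\pi\in \operatorname{NC}(m)}\ \prod_{V\in\pi}\kappa_{|V|}(a_V),$$
where $\operatorname{NC}(m)$ is the set of noncrossing partitions of $[m]$ and $a_V=(a_j)_{j\in V}$. We use one theorem about them [14, Theorem 11.16]: *if the arguments of a cumulant are taken from two free unital subalgebras, at least one from each, then the cumulant vanishes.*

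Given $(A,\varphi)$ and $(B,h)$, the free product $B\sqcup A$ is the direct sum of $\mathbb C1$ and the alternating tensor products of $\ker\varphi$ and $\ker h$. Let $E\colon B\sqcup A\to B$ be the identity on $B$ and zero on the summands containing a factor $\ker\varphi$. Those summands span a $B$-bimodule, so
$$E(bwb')=bE(w)b'\qquad(b,b'\in B).$$
The free product functional is $\Phi=h*\varphi=h\circ E$. It extends $h$ and $\varphi$ and makes $A$ and $B$ free.

**Lemma 3.1.** *Let $w=b_0a_1b_1\cdots a_mb_m$, with $m\ge1$, $a_j\in A$ and $b_j\in B$. For $V=\{1=j_1<\dots<j_r\}\subseteq[m]$, cut this word as $w=b_0\,a_{j_1}w_1\,a_{j_2}w_2\cdots a_{j_r}w_r$. Then*
$$E(w)=\sum_{V}\kappa_r(a_V)\,\Phi(w_1)\cdots\Phi(w_{r-1})\;b_0E(w_r).\tag{3.1}$$

*Proof.* Apply the moment-cumulant formula to the $2m+1$ letters of $w$. Mixed cumulants vanish, so we may assume that the block of $a_1$ is $a_V$ for some $V$. The other blocks form arbitrary noncrossing partitions of the letters of $w_1,\dots,w_{r-1}$ and of $b_0w_r$. Hence
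$$\Phi(w)=\sum_V\kappa_r(a_V)\,\Phi(w_1)\cdots\Phi(w_{r-1})\,\Phi(b_0w_r).$$

Now let $f$ be any linear form on $B$. Extend $h$ to the polynomial algebra $B[\zeta]$ by $h(b\zeta^k)=f(b)$ for $k\ge1$. The resulting maps $E$ and $\Phi$ extend the old ones, and $\Phi(w'\zeta)=f(E(w'))$ for all $w'\in B\sqcup A$. The last display, with $b_m\zeta$ in place of $b_m$, therefore says that $f$ agrees on the two sides of (3.1). Since $f$ is arbitrary, (3.1) follows. ∎

For $B=\mathbb C$, this is the usual recursion between moments and cumulants.

### 3.2 The Brown algebra and its Haar trace

The Brown algebra $\operatorname{Pol}(U_n^{\rm nc})$ is the universal unital $*$-algebra generated by the entries of a unitary matrix $u=(u_{ik})_{i,k\in[n]}$. Its coproduct takes values in the free product of two copies and is given by $\Delta(u)=u^{(1)}u^{(2)}$. The Haar trace $h_n$, constructed in [5], is the tracial state satisfying
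$$(\tau*h_n)\circ\Delta=h_n=(h_n*\tau)\circ\Delta$$
for all tracial states $\tau$. We only need that $h=h_n$ satisfies
$$h(u_{ik})=0,\qquad h(u_{ik}^*u_{jl})=h(u_{jl}u_{ik}^*)=\tfrac1n\delta_{ij}\delta_{kl}.\tag{3.2}$$

To check this, take for $\tau$ the character $u\mapsto g$, where $g$ is a scalar unitary matrix. Then $u$, $gu$ and $ug$ have the same distribution. Diagonal sign matrices give all the zeros in (3.2). Permutation matrices show that $h(u_{ik}^*u_{ik})$ is independent of $i$, and these $n$ numbers add up to $1$. Traciality gives the other order of the factors.

### 3.3 The dual group action

Let $\mathcal Q_n$ be the free unital $*$-algebra on $t_1,\dots,t_n$, and let $\varphi_x(p)=\varphi(p(x))$ be the $*$-distribution of $x=(x_1,\dots,x_n)$. The dual group action is the unital $*$-homomorphism
$$\alpha_n\colon\mathcal Q_n\to\operatorname{Pol}(U_n^{\rm nc})\sqcup\mathcal Q_n,\qquad \alpha_n(t_i)=\sum_k u_{ik}t_k.$$
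Following [1], we call $x$ *invariant* if $E\circ\alpha_n=\varphi_x(\cdot)1$, where $E$ is the expectation onto $\operatorname{Pol}(U_n^{\rm nc})$ associated with $h_n$ and $\varphi_x$.

## 4 The finite de Finetti theorem for dual group actions

We first rewrite the cumulant condition and state the theorem for a general matrix $u$. Two lemmas then give all the implications.

### 4.1 The cumulant pattern

For $e\in\{\varnothing,*\}^m$ and $i\in[n]^m$, put
$$x_i^e=x_{i_1}^{e_1}\cdots x_{i_m}^{e_m},\qquad \kappa^e(i)=\kappa_m(x_{i_1}^{e_1},\dots,x_{i_m}^{e_m}).$$
Read positions modulo $m$. Call $e$ *alternating* if $e_j\ne e_{j+1}$ for all $j$. A *link* is a pair $(j,j+1)$ with $(e_j,e_{j+1})=(*,\varnothing)$. If $e$ is alternating, its links partition $[m]$ into $m/2$ pairs.

Set $\delta^e(i)=1$ if $e$ is alternating and $i_j=i_{j+1}$ on every link, and $\delta^e(i)=0$ otherwise. Condition 1 in Section 2.1 says exactly that, for every $m$,
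$$\kappa^e\text{ is a scalar multiple of }\delta^e\text{ for each }e\in\{\varnothing,*\}^m.\tag{$\mathrm C_m$}$$

**Theorem 4.1.** *Let $(A,\varphi)$ and $(B,h)$ be noncommutative probability spaces, and let $u\in M_n(B)$ be a unitary matrix satisfying (3.2). For $x_1,\dots,x_n\in A$, put $y_i=\sum_ku_{ik}x_k\in B\sqcup A$. The following are equivalent:*

1. *Condition $(\mathrm C_m)$ holds for all $m$.*
2. *We have $E(y_i^e)=\varphi(x_i^e)1$ for all $i,e$.*
3. *We have $\Phi(y_i^e)=\varphi(x_i^e)$ for all $i,e$.*

The theorem of Section 2.1 is the case $(B,h)=(\operatorname{Pol}(U_n^{\rm nc}),h_n)$, with $t_1,\dots,t_n$ in $(\mathcal Q_n,\varphi_x)$ as the variables.

### 4.2 Two lemmas

Write
$$y_{i_j}^{e_j}=\sum_{k_j=1}^nL_j\,x_{k_j}^{e_j}R_j,\qquad (L_j,R_j)=\begin{cases}(u_{i_jk_j},\,1)&\text{if }e_j=\varnothing,\\ (1,\,u_{i_jk_j}^*)&\text{if }e_j=*.\end{cases}$$
For a function $f\colon[n]^m\to\mathbb C$, define
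$$T^ef(i)=\sum_{k\in[n]^m}f(k)\,h(R_1L_2)\cdots h(R_{m-1}L_m)\;L_1R_m\ \in B.$$

**Lemma 4.2.** *(a) For every $f$, the function $i\mapsto h(T^ef(i))$ is a scalar multiple of $\delta^e$.*

*(b) We have $T^e\delta^e(i)=\delta^e(i)1$.*

*Proof.* By (3.2), $h(L_1R_m)=h(R_mL_1)$. Also, for every $j$ modulo $m$,
$$h(R_jL_{j+1})=\begin{cases}0&\text{if }e_j=e_{j+1},\\ 1&\text{if }(e_j,e_{j+1})=(\varnothing,*),\\ \frac1n\delta_{i_ji_{j+1}}\delta_{k_jk_{j+1}}&\text{if }(j,j+1)\text{ is a link}.\end{cases}$$

(a) Multiplying these $m$ factors gives
$$h(T^ef(i))=\delta^e(i)\cdot n^{-m/2}\sum_k\delta^e(k)f(k).$$

(b) We may assume that $e$ is alternating, since otherwise $\delta^e=0$. The sum has one free index per link and factorizes over the links. A link $(j,j+1)$ with $j<m$ contributes $n\cdot\frac1n\delta_{i_ji_{j+1}}$. If $(m,1)$ is a link, it contributes $\sum_{l}u_{i_1l}u_{i_ml}^*=\delta_{i_1i_m}1$. If it is not, then $L_1R_m=1$. ∎

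**Lemma 4.3.** *Suppose that $(\mathrm C_r)$ holds for all $r<m$. Then, for all $i,e$ of length $m$,*
$$E(y_i^e)-\varphi(x_i^e)1=T^e\kappa^e(i)-\kappa^e(i)1.\tag{4.1}$$

*Proof.* We use induction on $m$. In lengths below $m$, the right-hand side of (4.1) vanishes by Lemma 4.2(b). Hence, by the induction hypothesis,
$$E(y[I])=\varphi(x[I])1\qquad\text{for every interval }I\subsetneq[m],\tag{4.2}$$
where $y[I]$ and $x[I]$ are the subwords of $y_i^e$ and $x_i^e$ with positions in $I$. For $I$ empty, both subwords are $1$.

Apply Lemma 3.1 to each term of
$$y_i^e=\sum_kL_1\,x_{k_1}^{e_1}\,(R_1L_2)\,x_{k_2}^{e_2}\cdots(R_{m-1}L_m)\,x_{k_m}^{e_m}\,R_m.$$
Fix $V=\{1=j_1<\dots<j_r\}$, and let $I_s$ be the maximal, possibly empty, interval of $[m]\setminus V$ directly after $j_s$. Summing over the $k_j$ with $j\notin V$ turns $w_s$ into $R_{j_s}\,y[I_s]\,L_{j_{s+1}}$ for $s<r$, and $w_r$ into $R_{j_r}\,y[I_r]$. By (4.2) and the bimodule property, the corresponding factors in (3.1) become
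$$\varphi(x[I_s])\,h(R_{j_s}L_{j_{s+1}})\qquad\text{and}\qquad\varphi(x[I_r])\,R_{j_r}.$$
Summing over the remaining $k_j$ gives the first of the two identities
$$E(y_i^e)=\sum_VT^{e_V}\kappa^{e_V}(i_V)\prod_{s=1}^r\varphi(x[I_s]),\qquad \varphi(x_i^e)=\sum_V\kappa^{e_V}(i_V)\prod_{s=1}^r\varphi(x[I_s]).$$
The second is Lemma 3.1 with $B=\mathbb C$. Subtract them. The terms with $V\ne[m]$ cancel by Lemma 4.2(b), and the term $V=[m]$ gives (4.1). ∎

### 4.3 Proof of Theorem 4.1

Implication $(1)\to(2)$: Lemma 4.3 applies for every $m$, and the right-hand side of (4.1) is zero by Lemma 4.2(b).

Implication $(2)\to(3)$: Apply $h$.

Implication $(3)\to(1)$: Suppose inductively that $(\mathrm C_r)$ holds for all $r<m$, and apply $h$ to (4.1). The left-hand side becomes zero, so $\kappa^e(i)=h(T^e\kappa^e(i))$ for all $i$. By Lemma 4.2(a), this is a multiple of $\delta^e$, which proves $(\mathrm C_m)$. ∎

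**Example 4.4.** A uniformly distributed signed permutation matrix satisfies (3.2). So invariance under the whole unitary dual group can be tested with this one finitely valued random matrix, provided that its entries are taken free from the $x_i$.

## 5 The infinite de Finetti theorem for dual group actions

A sequence $(x_i)_{i\in\mathbb N}$ is called *invariant* if $(x_1,\dots,x_n)$ is invariant for every $n$. By Theorem 4.1, this means that $(\mathrm C_m)$ holds for all $m$, with indices in $\mathbb N$. We call this condition (C).

Let $\mathcal Q_\infty$ be the free unital $*$-algebra on $t_1,t_2,\dots$. Each pair of sequences $(\lambda_r),(\lambda_r')$ determines one unital linear functional on $\mathcal Q_\infty$ satisfying (C). This functional is exchangeable, that is, unchanged by permutations of the indices.

### 5.1 A Wick formula

By a *word* we now mean a monomial in the $t_i$, the $t_i^*$ and one further letter $X$. A pairing of its letters other than $X$ is *admissible* if it is noncrossing and every pair joins some $t_i$ to a $t_i^*$ with the same index.

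Let $\mu,\theta$ be linear forms on $\mathbb C[X]$ with $\mu(1)=1$. For a word $w$ and an admissible pairing $p$, define $W_p(w)\in\mathbb C[X]$ by contracting the pairs from the inside out, using the rules
$$t_i^*\,b\,t_i\mapsto\mu(b)X,\qquad t_i\,b\,t_i^*\mapsto\theta(b)\qquad(b\in\mathbb C[X]).$$
Put $W(w)=\sum_pW_p(w)$, the sum over all admissible pairings, and extend $W$ linearly.

Let $\hat w\in\mathcal Q_\infty$ be obtained from $w$ by replacing each occurrence of $X$ by $t_j^*t_j$, with a new index $j$ each time. The two new letters can only be paired with each other, so $W(\hat w)=W(w)$. We extend an exchangeable functional $\psi$ to all words by $\psi(w)=\psi(\hat w)$.

**Proposition 5.1.** *(a) Let $\psi$ satisfy (C), and put $\mu(b)=\psi(b)$ and $\theta(b)=\psi(t_1bt_1^*)$. Then $\psi(w)=\mu(W(w))$ for all words $w$.*

*(b) For any $\mu,\theta$ with $\mu(1)=1$, the functional $\mu\circ W$ on $\mathcal Q_\infty$ satisfies (C).*

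*Proof.* (a) We may assume that $w=t_i^e$ contains no $X$. A noncrossing partition $\pi$ contributes to $\psi(w)$ only if $e$ alternates on each block. The links of its blocks then form a noncrossing pairing $p(\pi)$. The contribution is zero unless $p(\pi)$ is admissible, in which case it depends only on $\pi$ and $e$. Grouping the partitions by $p(\pi)$ gives
$$\psi(w)=\sum_{p\text{ admissible}}c(p,e),$$
with coefficients independent of $i$. Relabel $w$ so that different pairs of $p$ carry different indices, and call the result $w_p$. Its only admissible pairing is $p$, so $c(p,e)=\psi(w_p)$.

It remains to see that $\psi(w_p)=\mu(W_p(w))$. This follows by repeated use of
$$\psi(w'\,t_l^*bt_l\,w'')=\mu(b)\,\psi(w'Xw''),\qquad \psi(w'\,t_lbt_l^*\,w'')=\theta(b)\,\psi(w'w''),\tag{5.1}$$
where $b$ is a power of $X$ and the index $l$ does not occur in the words $w',w''$.

To prove (5.1), substitute for the letters $X$ and expand in cumulants. In every contributing partition, the two letters with index $l$ form a link of a block.

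- In the first case they are consecutive in that block. The letters of $b$ are therefore partitioned separately, and the sum is $\psi(b)\,\psi(w't_l^*t_lw'')=\mu(b)\,\psi(w'Xw'')$.
- In the second case they are the first and last elements of that block. The letters of $t_lbt_l^*$ are therefore partitioned separately, and the sum is $\psi(t_lbt_l^*)\,\psi(w'w'')$.

(b) If $\psi$ satisfies (C), then $\psi(X^r)-\lambda_r$ and $\psi(t_1X^{r-1}t_1^*)-\lambda'_r$ are polynomials in the $\lambda_s,\lambda_s'$ with $s<r$. We can thus choose the two sequences recursively so that $\psi(X^r)=\mu(X^r)$ and $\psi(t_1X^{r-1}t_1^*)=\theta(X^{r-1})$ for all $r\ge1$. By (a), $\psi=\mu\circ W$. ∎

### 5.2 Invariance in von Neumann algebras

Let $M$ be a von Neumann algebra with a faithful normal state $\varphi$. Let $\mathbb E$ be a conditional expectation onto a subalgebra $\mathcal B$. A sequence $(x_i)$ is a *$\mathcal B$-valued free centered circular family* with identical variances if every moment
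$$\mathbb E(b_0x_{i_1}^{e_1}b_1\cdots x_{i_m}^{e_m}b_m),\qquad b_0,\dots,b_m\in\mathcal B,$$
is the sum, over admissible pairings, of the nested contractions by $b\mapsto\mathbb E(x_1^*bx_1)$ and $b\mapsto\mathbb E(x_1bx_1^*)$. This is the moment form of the definition in [1, Section 3.4].

**Theorem 5.2.** *For a sequence $(x_i)_{i\in\mathbb N}$ in $(M,\varphi)$, the following are equivalent:*

1. *There are $v\in M$ and a $\varphi$-preserving conditional expectation $\mathbb E$ from $W^*(v,x_1,x_2,\dots)$ onto $\mathcal B=W^*(v)$ for which $(x_i)$ is a $\mathcal B$-valued free centered circular family with identical variances*
$$\mathbb E(x_ibx_i^*)=\varphi(x_1bx_1^*)1,\qquad\mathbb E(x_i^*bx_i)=\varphi(b)v.$$
2. *The sequence is invariant.*

*When these hold, $v_N=\frac1N\sum_{j=1}^Nx_j^*x_j$ converges strongly to $v$.*

The statement in [1] writes $\mathbb E$ on $M$, while the proof there constructs it on the algebra generated by the sequence, as we do. Any $\varphi$-preserving conditional expectation from $M$ onto $\mathcal B$ extends ours, because such expectations are unique.

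*Proof.* Let $M$ act on $L^2(M,\varphi)$, with cyclic and separating vector $\xi$. For a word $w$, write $w(x,v)$ for its value at $t_i=x_i$ and $X=v$.

Implication $(2)\to(1)$: The distribution $\varphi_x$ satisfies (C), so it is exchangeable. In particular $\varphi(x_i^*x_ix_j^*x_j)=c+d\,\delta_{ij}$ for some constants $c,d$, which gives
$$\|(v_N-v_{N'})\xi\|^2=d\,\big|\tfrac1N-\tfrac1{N'}\big|.$$
By faithfulness, $\|x_j\|^2=\lim_k\varphi((x_j^*x_j)^k)^{1/k}$, and this is independent of $j$. So $(v_N)$ is bounded. Since $\xi$ is separating, it converges strongly to a positive element $v$ of $M_0=W^*(x_1,x_2,\dots)$.

Expanding each $v_N$ writes $\varphi(w(x,v_N))$ as an average of uniformly bounded terms. The proportion of terms whose summation indices are distinct and new tends to $1$, and all these terms equal $\varphi_x(\hat w)$. Multiplication is strongly continuous on bounded sets, so Proposition 5.1(a) yields
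$$\varphi(w(x,v))=\varphi_x(\hat w)=\mu(W(w)).\tag{5.2}$$
In particular, $\mu(b)=\varphi(b(v))$ and $\theta(b)=\varphi(x_1b(v)x_1^*)$.

Let $P$ be the projection onto the closure of $\mathbb C[v]\xi$. Applying (5.2) to $X^kwX^l$, and using $W(X^kwX^l)=X^kW(w)X^l$, we obtain
$$P\,w(x,v)\,P=W(w)(v)\,P.$$
As $P$ commutes with $\mathcal B$ and $\xi$ is separating, $b\mapsto bP$ is a normal isomorphism of $\mathcal B$ onto the von Neumann algebra $\mathcal BP$. The elements $w(x,v)$ span a $\sigma$-weakly dense subspace of $M_0$. Hence $PaP=\mathbb E(a)P$ defines a normal $\varphi$-preserving conditional expectation $\mathbb E\colon M_0\to\mathcal B$, and
$$\mathbb E(w(x,v))=W(w)(v).\tag{5.3}$$
This is the required moment formula for coefficients in $\mathbb C[v]$. Both sides of that formula are $\sigma$-weakly continuous in each coefficient, so it holds for coefficients in $\mathcal B$.

Implication $(1)\to(2)$: The hypothesis gives (5.3) with $\mu(b)=\varphi(b(v))$ and $\theta(b)=\varphi(x_1b(v)x_1^*)$. Thus $\varphi_x=\mu\circ W$, which satisfies (C) by Proposition 5.1(b). By Theorem 4.1, the sequence is invariant.

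Finally, $v=\mathbb E(x_1^*x_1)$ is self-adjoint, and
$$W\big((t_i^*t_i-X)(t_j^*t_j-X)\big)=\delta_{ij}\,\theta(1)X.$$
Therefore $\|(v_N-v)\xi\|^2=\theta(1)\varphi(v)/N\to0$. So the strong limit of $(v_N)$, whose existence was shown above, is $v$. ∎

## References

[1] Baraquin I., Cébron G., Franz U., Maassen L., Weber M., De Finetti theorems for the unitary dual group, *SIGMA* **18** (2022), 067, arXiv:2203.05852.

[2] Banica T., Curran S., Speicher R., De Finetti theorems for easy quantum groups, *Ann. Probab.* **40** (2012), 401–435.

[3] Boedihardjo M., Dykema K., On algebra-valued R-diagonal elements, arXiv:1512.06321.

[4] Brown L.G., Ext of certain free product $C^*$-algebras, *J. Operator Theory* **6** (1981), 135–141.

[5] Cébron G., Ulrich M., Haar states and Lévy processes on the unitary dual group, *J. Funct. Anal.* **270** (2016), 2769–2811, arXiv:1505.08083.

[6] Curran S., Quantum rotatability, *Trans. Amer. Math. Soc.* **362** (2010), 4831–4851.

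[7] Kallenberg O., *Probabilistic symmetries and invariance principles*, Springer, New York, 2005.

[8] Köstler C., Speicher R., A noncommutative de Finetti theorem: invariance under quantum permutations is equivalent to freeness with amalgamation, *Comm. Math. Phys.* **291** (2009), 473–490.

[9] Krawczyk B., Speicher R., Combinatorics of free cumulants, *J. Combin. Theory Ser. A* **90** (2000), 267–292.

[10] Liu W., Full classification of de Finetti type theorems for $*$-random variables in classical and free probability, arXiv:2512.16170.

[11] Mingo J.A., Speicher R., *Free probability and random matrices*, Fields Institute Monographs, Vol. 35, Springer, New York, 2017.

[12] Nica A., Shlyakhtenko D., Speicher R., $R$-diagonal elements and freeness with amalgamation, *Canad. J. Math.* **53** (2001), 355–381.

[13] Nica A., Shlyakhtenko D., Speicher R., Operator-valued distributions. I. Characterizations of freeness, *Int. Math. Res. Not.* **2002** (2002), 1509–1538.

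[14] Nica A., Speicher R., *Lectures on the combinatorics of free probability*, London Mathematical Society Lecture Note Series, Vol. 335, Cambridge University Press, 2006.

[15] Voiculescu D., Dual algebraic structures on operator algebras related to free products, *J. Operator Theory* **17** (1987), 85–98.

[16] Wang J., Finite de Finetti theorems for free easy quantum groups, arXiv:2507.05632.
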